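\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{question*}{Question}
\newtheorem*{convention*}{Convention}

\title[Sums of a trivial and a right nilpotent left ideal]{Simple braces that are sums of a trivial and a right nilpotent left ideal, with an application to squarefree solutions to the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

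\begin{document}

\begin{abstract}
Jespers, Kubat, Van Antwerpen and Vendramin proved an analogue of It\^o's theorem for skew braces: a sum of two trivial strong left ideals is right nilpotent. We give a negative answer to the question whether this remains true when one of the two factors is only assumed to be right nilpotent. For any two distinct primes $p,q$, we exhibit a simple brace of size $p^iq^j$ that is the sum of a trivial left ideal $B$ and a left ideal $C$ with $C^{(5)}=0$, and that is also the sum of four trivial left ideals. Every finite right nilpotent brace embeds in the right nilpotent factor of a simple counterexample. The answer remains negative for braces of prime-power size, for direct sums, and when $C$ is an ideal. As an application, we obtain an irretractable squarefree solution to the Yang--Baxter equation that decomposes into a trivial solution and a multipermutation solution, and another one all of whose orbits are trivial solutions.
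\end{abstract}

\maketitle

\section*{Introduction}

A \emph{set-theoretic solution to the Yang--Baxter equation} consists of a set $X$ and a bijection $r:X^2\to X^2$ with
\begin{equation}
(r\times \mathrm{id})(\mathrm{id}\times r)(r\times \mathrm{id})=(\mathrm{id}\times r)(r\times \mathrm{id})(\mathrm{id}\times r). \tag{YBE}
\end{equation}
Drinfeld \cite{Dri} proposed these objects for study, and Etingof, Schedler and Soloviev \cite{ESS} showed that the involutive, non-degenerate ones, which we call \emph{solutions}, are accessible to group theory. They also introduced the \emph{retraction} of a solution, in which points that act in the same way are identified. A solution that shrinks to a point under repeated retraction is a \emph{multipermutation solution}. Gateva-Ivanova conjectured that all finite squarefree solutions are of this kind. This was disproved by Vendramin \cite{Ven}, and one would like to know which conditions do force a solution to be a multipermutation solution.

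Rump's \emph{braces} \cite{RumpBraces}, generalized to \emph{skew braces} by Guarnieri and Vendramin \cite{GV}, turn this into a nilpotency problem: the solution attached to a brace is a multipermutation solution exactly when the brace is \emph{right nilpotent} \cite{CGS}. Moreover, a decomposition of a solution into two invariant subsets expresses its structure brace as a sum $A=B+C$ of two left ideals. One is therefore led to ask which properties of $B$ and $C$ make $A$ right nilpotent.

The model for such results is It\^o's theorem \cite{Ito}, by which a product of two abelian groups is metabelian. The role of abelian groups is taken by \emph{trivial} (skew) braces, those whose two operations agree. The following is known.

\begin{enumerate}
\item A skew brace that is the sum of two trivial strong left ideals is right nilpotent of class at most three. This is the It\^o-type theorem of Jespers, Kubat, Van Antwerpen and Vendramin \cite{JKVV}.
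\item There are versions of It\^o's theorem for other kinds of trivial factors, due to Tsang \cite{Tsang} and to Ballester-Bolinches, Esteban-Romero and P\'erez-Altarriba \cite{BEP}.
\item A brace that is the sum of a trivial \emph{ideal} and a right nilpotent left ideal is right nilpotent. We recall the short argument in Proposition~\ref{pro:positive}a).
\item A sum of two right nilpotent left ideals can be a non-trivial simple brace. This is seen from the simple braces with abelian multiplicative Sylow subgroups of Ced\'o, Jespers and Okni\'nski \cite{CJOabundance}.
\end{enumerate}

Between (1) and (4) lies the following question. To our knowledge, it has been open since the appearance of \cite{JKVV}, even for finite braces.

\begin{question*}
Let $A=B+C$ be a skew brace, where $B$ and $C$ are strong left ideals, $B$ is trivial and $C$ is right nilpotent. Must $A$ be right nilpotent?
\end{question*}

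We show that the answer is no, and that $A$ can even be a finite simple brace that is not trivial. In a brace all left ideals are strong, so we work with braces throughout.

Our examples consist of two quadratic spaces that act on each other. This type of construction is not new. It goes back to Heged\H{u}s \cite{Heg}, it is an instance of the asymmetric product of Catino, Colazzo and Stefanelli \cite{CCS}, and it underlies the simple braces of Bachiller \cite{Bac} and of Bachiller, Ced\'o, Jespers and Okni\'nski \cite{BCJOmatched,BCJOasym}. What is new is the factorization. Right nilpotency fails in these braces because of a closed chain of products that passes through both quadratic forms. We choose one of the two spaces to be hyperbolic and place its totally singular halves in different factors. The form on this space then vanishes on each factor, so neither factor contains the chain.

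In Section~\ref{sec:construction}, we set up the construction and give a criterion for simplicity. In Section~\ref{sec:simple}, we answer the question by simple braces with $C^{(5)}=0$, the smallest of which has size $216$. We also show that a non-trivial simple brace can be the sum of four trivial left ideals, and that the factor $C$ of a simple example can contain any prescribed finite right nilpotent brace. Section~\ref{sec:variants} treats stronger hypotheses. The answer is positive if $B$ and $C$ have coprime sizes, but it stays negative if $A$ has prime-power size and either $C$ is an ideal or $B\cap C=0$. In Section~\ref{sec:cycle}, we derive squarefree irretractable solutions with trivial orbits, which we describe as cycle sets.

\section{Preliminaries}\label{sec:prelim}

\subsection{Brace theory}~

For the basic facts in this subsection, see \cite{RumpBraces,CJObraces}.

\begin{defn}
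A \emph{brace} is a set $A$ with an abelian group structure $A^+=(A,+)$ and a group structure $A^\circ=(A,\circ)$ such that $a\circ(b+c)+a=a\circ b+a\circ c$ for all $a,b,c\in A$. It is \emph{trivial} if the two operations agree.
\end{defn}

The two groups have the same identity $0$. We put
\[
\lambda_a(b)=a\circ b-a,\qquad a\ast b=\lambda_a(b)-b=a\circ b-a-b.
\]
Then $a\mapsto\lambda_a$ is an action of $A^\circ$ on $A^+$ by automorphisms. In particular, $a\ast b$ is additive in $b$.

A \emph{left ideal} is a subgroup of $A^+$ that is invariant under all $\lambda_a$. It is a subbrace, and it is an \emph{ideal} if it is normal in $A^\circ$. If $I$ is an ideal, then
\begin{equation}\label{eq:ideal}
a\ast b\in I\quad\text{and}\quad b\ast a\in I\qquad(a\in I,\ b\in A).
\end{equation}
A brace $A\neq0$ is \emph{simple} if $0$ and $A$ are its only ideals. The \emph{socle} $\Soc(A)=\ker(\lambda)$ is an ideal. By $\Fix(A)$ we denote the set of elements fixed by all $\lambda_a$.

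\begin{defn}
Let $A^{(1)}=A$, and let $A^{(n+1)}$ be the subgroup of $A^+$ generated by all $a\ast b$ with $a\in A^{(n)}$ and $b\in A$. The brace $A$ is \emph{right nilpotent} if $A^{(n)}=0$ for some $n$. The least such $n$ is its \emph{class}.
\end{defn}

The $A^{(n)}$ are ideals, and $A/A^{(2)}$ is trivial. Right nilpotency passes to homomorphic images, and $A$ is right nilpotent if $A/\Soc(A)$ is. If $A\neq0$ is right nilpotent, then the last nonzero term $A^{(n)}$ lies in the socle. Hence \emph{a nonzero brace with zero socle is not right nilpotent}.

\begin{convention*}
A left ideal $C$ is called trivial or right nilpotent if it has this property as a brace. The terms $C^{(n)}$ are always computed within $C$.
\end{convention*}

We shall construct braces by means of the following standard observation.

\begin{lem}\label{lem:transport}
Let $\Gamma$ be a group, $A$ an abelian group and $\pi:\Gamma\to A$ a bijection. Suppose that for each $g\in\Gamma$, the map $\pi(h)\mapsto\pi(gh)-\pi(g)$ is additive. Then $A$ is a brace under $\pi(g)\circ\pi(h)=\pi(gh)$, and this map is $\lambda_{\pi(g)}$.
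\end{lem}

\begin{proof}
The brace law says precisely that $b\mapsto a\circ b-a$ is additive for each $a$.
\end{proof}

Let an abelian group $H$ act on a brace $N$ by brace automorphisms. The \emph{semidirect product} $N\rtimes H$ is the brace with additive group $N^+\times H$ and multiplicative group $N^\circ\rtimes H$. Here $\lambda_{(x,h)}(y,j)=(\lambda_x(hy),j)$, which shows that
\begin{equation}\label{eq:semidirect}
0\times H\subseteq\Fix(N\rtimes H),\qquad (N\rtimes H)^{(n+1)}\subseteq N^{(n)}\times0\quad(n\geq1).
\end{equation}

\subsection{Cycle sets}~

By a \emph{cycle set} we mean a finite set $X$ with an operation $\cdot$ such that all maps $\sigma_x:y\mapsto x\cdot y$ are bijective and
\[
(x\cdot y)\cdot(x\cdot t)=(y\cdot x)\cdot(y\cdot t)\qquad(x,y,t\in X).
\]
Cycle sets correspond bijectively to finite solutions \cite{RumpDec}. A cycle set is \emph{squarefree} if $x\cdot x=x$ for all $x$, and \emph{trivial} if $x\cdot y=y$ for all $x,y$. Its \emph{orbits} are the orbits of the group generated by the $\sigma_x$. Every union of orbits is a sub-cycle set.

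Identifying $x$ and $y$ whenever $\sigma_x=\sigma_y$ gives a cycle set, the \emph{retraction} of $X$. If the $\sigma_x$ are pairwise distinct, $X$ is \emph{irretractable}. The \emph{multipermutation level} of $X$ is the least number of retractions after which one point remains, if there is such a number.

Every finite brace is a cycle set under $x\cdot y=\lambda_x^{-1}(y)$, see \cite{RumpBraces}.

\begin{lem}\label{lem:irretractable}
Let $A$ be a finite brace with $\Soc(A)=0$, and let $X\subseteq A$ be a $\lambda$-invariant subset that generates $A^+$. Then $X$ is an irretractable sub-cycle set of $A$.
\end{lem}

\begin{proof}
By invariance, $X$ is a sub-cycle set. If $\lambda_x$ and $\lambda_y$ agree on $X$, then they agree on $A$. As $\lambda$ has trivial kernel, $x=y$.
\end{proof}

\section{Braces from pairs of quadratic spaces}\label{sec:construction}

Throughout this section, we fix the following objects.

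\begin{defn}\label{defn:datum}
A \emph{datum} consists of primes $p,q$, not necessarily distinct, together with
\begin{enumerate}
\item a finite brace $R$ and an element $z\in\Fix(R)$ of additive order $q$;
\item a finite-dimensional $\F_p$-vector space $U$ with a faithful linear action of $R^\circ$;
\item a finite-dimensional $\F_q$-vector space $W$ with a quadratic form $Q$ whose polar form $\beta(w,w')=Q(w+w')-Q(w)-Q(w')$ is non-degenerate, and a linear map $\rho:W\to W$ of order $p$ that preserves $Q$.
\end{enumerate}
\end{defn}

We let $R^\circ$ act on the dual space $U^*$ so that $(sf)(su)=f(u)$. Consider the abelian group
\[
A=U\times U^*\times\F_p\times W\times R^+.
\]
Its elements will always be written as $a=(u,f,m,w,r)$ and $a'=(u',f',m',w',r')$. We put
\[
\theta(a)=r-Q(w)z\in R,\qquad \mu(a)=m-f(u)\in\F_p.
\]

\begin{pro}\label{pro:brace}
There is a brace structure on $A$ such that, with $s=\theta(a)$ and $k=\mu(a)$,
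\begin{equation}\label{eq:lambda}
\lambda_a(a')=\bigl(su',\ sf',\ m'+f(su')+(sf')(u),\ \rho^kw',\ \lambda_s(r')+\beta(w,\rho^kw')z\bigr).
\end{equation}
\end{pro}

\begin{proof}
Let $\Gamma=\bigl((U\oplus U^*)\rtimes R^\circ\bigr)\times(W\rtimes\F_p)$, with the multiplication
\[
[u,f,s,w,k]\,[u',f',s',w',k']=[u+su',\ f+sf',\ s\circ s',\ w+\rho^kw',\ k+k'].
\]
The map
\[
\pi:\Gamma\to A;\quad[u,f,s,w,k]\mapsto(u,\ f,\ k+f(u),\ w,\ s+Q(w)z)
\]
is bijective, with $\pi^{-1}(a)=[u,f,\theta(a),w,\mu(a)]$. Let $g,g'$ be the two factors in the product above, and put $a=\pi(g)$, $a'=\pi(g')$. The third coordinate of $\pi(gg')$ is
\[
k+k'+(f+sf')(u+su')=m+m'+f(su')+(sf')(u).
\]
Since $\rho$ preserves $Q$ and $\lambda_s(z)=z$, the fifth coordinate is
\[
s+\lambda_s(s')+\bigl(Q(w)+Q(w')+\beta(w,\rho^kw')\bigr)z=r+\lambda_s(r')+\beta(w,\rho^kw')z.
\]
Hence $\pi(gg')-\pi(g)$ is the right-hand side of \eqref{eq:lambda}. This expression is additive in $a'$, so Lemma~\ref{lem:transport} applies.
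\end{proof}

We identify $U$, $U^*$, $W$ and $R$ with the corresponding subgroups of $A^+$ and write $e=(0,0,1,0,0)$. By \eqref{eq:lambda}, $R$ is a subbrace of $A$ with its original structure. For $u\in U$, $f\in U^*$, $w\in W$, $r\in R$ and arbitrary $a'\in A$, formula \eqref{eq:lambda} specializes to
\begin{align}
u\ast a'&=f'(u)e,\qquad f\ast a'=f(u')e,\label{eq:p1}\\
e\ast a'&=\rho w'-w',\label{eq:p2}\\
(w+Q(w)z)\ast a'&=\beta(w,w')z,\label{eq:p3}\\
r\ast a'&=(ru'-u')+(rf'-f')+r\ast r'.\label{eq:p4}
\end{align}
These products form the closed chain mentioned in the introduction. It leads from $U\oplus U^*$ to $e$, then to $W$, then to $z$, and back to $U\oplus U^*$.

\begin{pro}\label{pro:socle}
Every nonzero ideal of $A$ contains $e$. In particular, $\Soc(A)=0$, and $A$ is not right nilpotent.
\end{pro}

\begin{proof}
Let $I$ be an ideal and $0\neq a=(u,f,m,w,r)\in I$. We distinguish four cases and use \eqref{eq:ideal} throughout.

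\emph{Case 1: $(u,f)\neq0$.} By \eqref{eq:p1}, $I$ contains $u_1\ast a=f(u_1)e$ and $f_1\ast a=f_1(u)e$ for all $u_1\in U$ and $f_1\in U^*$. One of these elements is nonzero, so $e\in I$.

\emph{Case 2: $\theta(a)\neq0$.} As $U$ is faithful, there is a $u_1\in U$ with $\theta(a)u_1\neq u_1$. Then $a\ast u_1\in I$ has nonzero first coordinate, and Case 1 applies to it.

\emph{Case 3: $w\neq0$.} Choose $w_1\in W$ with $\beta(w_1,w)=1$. By \eqref{eq:p3}, $z=(w_1+Q(w_1)z)\ast a\in I$. As $\theta(z)=z\neq0$, Case 2 applies to $z$.

\emph{Case 4: none of the above holds.} Then $u,f,w$ vanish and $r=\theta(a)=0$. So $a$ is a nonzero multiple of $e$.

This proves the first claim. By \eqref{eq:p2} and $\rho\neq\mathrm{id}$, the ideal $\Soc(A)$ does not contain $e$, so it is zero.
\end{proof}

\begin{pro}\label{pro:simple}
The brace $A$ is simple if the following conditions hold:
\begin{enumerate}[label=\textup{(S\arabic*)}]
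\item $z$ lies in no proper ideal of $R$;
\item $p\nmid|R|$, and $R^\circ$ fixes no nonzero vector of $U$;
\item $\rho$ fixes no nonzero vector of $W$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $I$ be a nonzero ideal. Then $e\in I$ by Proposition~\ref{pro:socle}. By (S3), $\rho-\mathrm{id}$ is surjective, so $W\subseteq I$ by \eqref{eq:p2}. As $W\neq0$, \eqref{eq:p3} gives $z\in I$. Now $I\cap R$ is an ideal of $R$ that contains $z$, so $R\subseteq I$ by (S1).

By (S2) and Maschke's theorem, neither $U$ nor $U^*$ has a trivial composition factor. Hence these spaces are spanned by the vectors $ru-u$ and $rf-f$, respectively. By \eqref{eq:p4}, all these vectors lie in $I$. Therefore $I=A$.
\end{proof}

\section{Simple braces with a trivial factor}\label{sec:simple}

For the brace $A$ of a datum, we put
\[
B=U+\gen{e},\qquad C=U^*+\gen{e}+W+R=\{a\in A:u=0\}.
\]
Clearly $A=B+C$ and $B\cap C=\gen{e}$.

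\begin{pro}\label{pro:factors}
The subgroups $B$ and $C$ are left ideals of $A$, and:
\begin{enumerate}[label=\textup{\alph*)}]
\item $B$ is trivial.
\item If $R^{(n)}=0$, then $C^{(n+3)}=0$.
\item If $R$ is trivial, then $C$ has class exactly $5$.
\end{enumerate}
\end{pro}

\begin{proof}
By \eqref{eq:lambda}, each $\lambda_a$ preserves the condition $(f',w',r')=0$ and also the condition $u'=0$. So $B$ and $C$ are left ideals.

a) If $a,a'\in B$, then $\theta(a)=0$ and $f,f',w',r'$ vanish. Hence $\lambda_a(a')=a'$.

b) If $a,a'\in C$, then $u=u'=0$ and $\mu(a)=m$. With $s=\theta(a)$, we obtain
\begin{equation}\label{eq:starC}
a\ast a'=\bigl(0,\ sf'-f',\ 0,\ \rho^mw'-w',\ s\ast r'+\beta(w,\rho^mw')z\bigr).
\end{equation}
Thus $C^{(2)}\subseteq U^*+W+R$. For $a$ in this subgroup we have $m=0$, so the fourth coordinate in \eqref{eq:starC} vanishes. Thus $C^{(3)}\subseteq U^*+R$.

If $a\in U^*+R^{(j)}$, then $w=0$ and $s=r\in R^{(j)}$, so $a\ast a'\in U^*+R^{(j+1)}$. By induction,
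\[
C^{(j+2)}\subseteq U^*+R^{(j)}\qquad(j\geq1).
\]
In particular, $C^{(n+2)}\subseteq U^*$. By \eqref{eq:p1}, $f\ast a'=0$ for all $f\in U^*$ and $a'\in C$. Hence $C^{(n+3)}=0$.

c) By b), $C^{(5)}=0$. Choose $w\in W$ with $w_1=\rho w-w\neq0$, then $w_2\in W$ with $\beta(w_1,w_2)=1$, and $f\in U^*$ with $zf\neq f$. By \eqref{eq:starC},
\[
((e\ast w)\ast w_2)\ast f=(w_1\ast w_2)\ast f=z\ast f=zf-f\neq0,
\]
so $C^{(4)}\neq0$.
\end{proof}

We often use the following choice of $W$. Let $W_0$ be a finite-dimensional $\F_q$-vector space with an automorphism $\rho_0$ of order $p$. Its \emph{hyperbolic double} is
\[
W=W_0\oplus W_0^*,\qquad Q(x,\xi)=\xi(x),\qquad \rho(x,\xi)=(\rho_0x,\ \xi\circ\rho_0^{-1}).
\]
It satisfies condition (3) of Definition~\ref{defn:datum}, and it satisfies (S3) if $1$ is not an eigenvalue of $\rho_0$.

\begin{lem}\label{lem:four}
If $R=\gen{z}$ is trivial and $W$ is a hyperbolic double, then $A$ is the sum of the four trivial left ideals
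\[
U+\gen{e},\qquad U^*+\gen{e},\qquad W_0+\gen{z},\qquad W_0^*+\gen{z}.
\]
\end{lem}

\begin{proof}
These subgroups have sum $A$, and they are left ideals by \eqref{eq:lambda}. Suppose that $a,a'$ both lie in the first subgroup, or both in the second. Then $\theta(a)=0$ and $f(u')=f'(u)=0$. Suppose that they both lie in the third subgroup, or both in the fourth. Then $\mu(a)=0$ and $\beta(w,w')=0$. In each case, \eqref{eq:lambda} gives $\lambda_a(a')=a'$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
Let $p\neq q$ be primes. Let $i$ be the multiplicative order of $p$ modulo $q$, and $j$ that of $q$ modulo $p$. There is a simple brace $A$ of size $p^{2i+1}q^{2j+1}$ such that
\begin{enumerate}[label=\textup{\alph*)}]
\item $A$ is not right nilpotent;
\item $A$ is the sum of a trivial left ideal and a right nilpotent left ideal of class $5$;
\item $A$ is the sum of four trivial left ideals.
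\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ be the trivial brace $\Z_q$ and $z=1$. Let $z$ act on $U=\F_{p^i}$ as multiplication by a primitive $q$-th root of unity. Let $W$ be the hyperbolic double of $W_0=\F_{q^j}$, where $\rho_0$ is multiplication by a primitive $p$-th root of unity. This is a datum that satisfies (S1)--(S3), and its brace has the stated size. The claims follow from Propositions~\ref{pro:socle}, \ref{pro:simple} and \ref{pro:factors} and from Lemma~\ref{lem:four}.
\end{proof}

If property c) is not required, $W$ can be chosen smaller.

\begin{exa}\label{exa:216}
Let $p=3$, $q=2$ and $R=\Z_2=\gen{z}$, and let $z$ act on $U=\F_3$ as $-1$. Let $W=\F_4$ with the norm form $Q(w)=w^3$, whose polar form is the non-degenerate form $\operatorname{Tr}(w^2w')$. Let $\rho$ be multiplication by a primitive third root of unity. Conditions (S1)--(S3) hold. We obtain a non-trivial simple brace of size $216$ that is the sum of a trivial left ideal of size $9$ and a right nilpotent left ideal of index $3$.
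\end{exa}

We next show that simplicity of $A$ puts no restriction on the subbraces of the right nilpotent factor.

\begin{thm}\label{thm:embedding}
Let $E$ be a finite right nilpotent brace. There is a non-trivial finite simple brace $A=B+C$, with $B$ a trivial left ideal and $C$ a right nilpotent left ideal, such that $E$ is isomorphic to a subbrace of $C$.
\end{thm}

\begin{proof}
Let $d$ be the exponent of $E^+$ and choose a prime $q>\max\{d,2\}$. The map
\[
E^q\to E/E^{(2)};\quad(x_1,\dots,x_q)\mapsto x_1+\dots+x_q+E^{(2)}
\]
is a brace homomorphism, because its target is trivial. Let $N$ be its kernel. The cyclic shift $\gamma$ of the coordinates is an automorphism of the brace $N$. So we can form $R=N\rtimes\Z_q$, where $1\in\Z_q$ acts as $\gamma$. By \eqref{eq:semidirect}, $R$ is right nilpotent and $z=(0,1)$ lies in $\Fix(R)$. The map
\[
x\mapsto(\underbrace{x,\dots,x}_{d},0,\dots,0)
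\]
embeds $E$ in $N$, and hence in $R$.

We verify (S1). Let $J$ be an ideal of $R$ that contains $z$. Let $N_0\subseteq N$ be the additive subgroup of tuples with sum $0$. A tuple in $N_0$ that is fixed by $\gamma$ has the form $(x,\dots,x)$ with $qx=0$. Since $q\nmid d$, it is zero. So $\gamma-\mathrm{id}$ is bijective on $N_0$. As $z\ast y=\gamma(y)-y$ for $y\in N$, we get $N_0\subseteq J$. For $x,y\in E$, it follows that $J$ contains
\[
(x,-x,0,0,\dots,0)\ast(y,0,-y,0,\dots,0)=(x\ast y,0,\dots,0).
\]
These elements and $N_0$ together generate $N^+$. Hence $N\subseteq J$, and so $J=R$.

Now choose a prime $p\nmid|R|$ and let $U$ be the augmentation ideal of $\F_p[R^\circ]$. The regular module is the direct sum of $U$ and its one-dimensional space of fixed vectors. So $U$ is faithful and (S2) holds. Choose $W$ as in the proof of Theorem~\ref{thm:main}. The brace of this datum is simple and non-trivial by Propositions~\ref{pro:socle} and \ref{pro:simple}. Proposition~\ref{pro:factors} gives the factorization, and $R$ is a subbrace of $C$.
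\end{proof}

Wreath products were used in \cite{CJR} to embed finite soluble groups in multiplicative groups of braces. The same argument gives:

\begin{cor}
Every finite soluble group embeds in the multiplicative group of a finite simple brace that is the sum of a trivial and a right nilpotent left ideal.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:embedding}, it suffices to embed a finite soluble group $G$ in the multiplicative group of a finite right nilpotent brace. This is clear for $G=1$. Otherwise, by induction on $|G|$, the derived subgroup $G'$ embeds in $E^\circ$ for such a brace $E$. Put $H=G/G'$. By the Kaloujnine--Krasner theorem, $G$ embeds in the regular wreath product $G'\wr H$, and hence in $(E^H\rtimes H)^\circ$. The brace $E^H\rtimes H$ is right nilpotent by \eqref{eq:semidirect}.
\end{proof}

\section{Factorizations in which a factor is an ideal or the sum is direct}\label{sec:variants}

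In the simple examples, neither factor is an ideal, the factors overlap, and two primes are involved. We now examine which of these features are needed. We begin with the positive statements, which are elementary.

\begin{pro}\label{pro:positive}
Let $A=B+C$ be any brace, where $B$ is a trivial left ideal and $C$ is a left ideal with $C^{(n)}=0$.
\begin{enumerate}[label=\textup{\alph*)}]
\item If $B$ is an ideal, then $A^{(2n)}=0$.
\item If $A\neq0$ and $B\cap C=0$, then $\Soc(A)\neq0$.
\item Let $A$ be finite. If $\gcd(|B|,|C|)=1$, or if $|B|$ is a prime, then $A$ is right nilpotent.
\end{enumerate}
\end{pro}

\begin{proof}
a) The brace $A/B$ is a homomorphic image of $C$, so $A^{(n)}\subseteq B$. For $a,b\in B$ and $c\in C$, we have $a\ast(b+c)=a\ast c\in B\cap C$. By induction, $A^{(n+j)}\subseteq B\cap C^{(j)}$ for all $j\geq1$.

b) If $C=0$, then $A$ is trivial and $\Soc(A)=A$. Otherwise, choose $0\neq s\in\Soc(C)$ and suppose that $\Soc(A)=0$. Let $b\in B$. As $\lambda_b$ is the identity on $B$ and $\lambda_s$ is the identity on $C$, their commutator is the identity on $B+C$. Hence $b\circ s=s\circ b$. It follows that $s\ast b=b\ast s\in B\cap C=0$. So $\lambda_s$ is the identity on $B$ as well, and $s\in\Soc(A)$. This is a contradiction.

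c) We use induction on $|A|$. If $B\subseteq C$, then $A=C$ and we are done. Otherwise $B\cap C=0$, so $\Soc(A)\neq0$ by b). The images of $B$ and $C$ in $A/\Soc(A)$ again satisfy one of the two hypotheses. Thus $A/\Soc(A)$ is right nilpotent, and so is $A$.
\end{proof}

By b), the factors of a non-trivial simple brace must overlap. By c), the size of the trivial factor of a finite counterexample has at least two prime factors, counted with multiplicity. In Example~\ref{exa:216} we have $|B\cap C|=3$ and $|B|=3^2$, so it is extremal in both respects.

Part a) has no counterpart for $C$, and part b) cannot be strengthened to right nilpotency:

\begin{thm}\label{thm:primepower}
Let $p$ be any prime.
\begin{enumerate}[label=\textup{\alph*)}]
\item There is a brace $A$ of size $p^{10}$ with $\Soc(A)=0$ and $A=B+C=B+D$, where $B$ is a trivial left ideal, $C$ is a left ideal with $C^{(5)}=0$, and $D$ is an ideal of index $p$ with $D^{(6)}=0$.
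\item There is a brace of size $p^{11}$ that is the direct sum of a trivial left ideal and a right nilpotent left ideal of class $5$, and that is not right nilpotent.
\end{enumerate}
\end{thm}

\begin{proof}
a) Let $q=p$ and let $R=\Z_p=\gen{z}$ be trivial. Let $U$ have a basis $u_1,u_2$ with $zu_1=u_1$ and $zu_2=u_1+u_2$. Let $W$ be the hyperbolic double of $\F_p^2$, with $\rho_0$ a unipotent Jordan block. The brace $A$ of this datum has size $p^{10}$. Propositions~\ref{pro:socle} and \ref{pro:factors} give the claims on $\Soc(A)$, $B$ and $C$.

Put $D=C+\gen{u_1}$, a subgroup of index $p$ in $A^+$. For all $a,a'\in A$, the first coordinate $su'-u'$ of $a\ast a'$ lies in $\gen{u_1}$. So $D$ contains $A^{(2)}$ and is therefore an ideal. Let $F=\{f\in U^*:f(u_1)=0\}$. As $R^\circ$ fixes $u_1$, we have $sf'-f'\in F$ for all $s\in R$ and $f'\in U^*$. For $a'\in D$, formula \eqref{eq:lambda} now gives in turn:
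\begin{align*}
a\in D&\ \Rightarrow\ a\ast a'\in F+\gen{e}+W+R&&\text{since }su'=u',\\
a\in F+\gen{e}+W+R&\ \Rightarrow\ a\ast a'\in F+W+R&&\text{since }u=0\text{ and }f(su')=0,\\
a\in F+W+R&\ \Rightarrow\ a\ast a'\in F+R&&\text{since }\mu(a)=0,\\
a\in F+R&\ \Rightarrow\ a\ast a'\in F&&\text{since }w=0\text{ and }R\text{ is trivial},\\
a\in F&\ \Rightarrow\ a\ast a'=0&&\text{by \eqref{eq:p1}}.
\end{align*}
Hence $D^{(6)}=0$.

b) We pull back the $\lambda$-action along an equivariant map, a device that is used for cycle sets in \cite[Section 2]{Die}. With $A,B,C$ as in a), let $\tilde A=B^+\times C^+$, on which $A^\circ$ acts componentwise through $\lambda$. The map $\Phi:\tilde A\to A$; $(b,c)\mapsto b+c$ is additive, surjective and equivariant. Its kernel has size $|B\cap C|=p$. Define
\[
x\circ y=x+\lambda_{\Phi(x)}(y)\qquad(x,y\in\tilde A).
\]
Then $\Phi(x\circ y)=\Phi(x)\circ\Phi(y)$, and therefore
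\[
(x\circ y)\circ t=x+\lambda_{\Phi(x)}(y)+\lambda_{\Phi(x)}\lambda_{\Phi(y)}(t)=x\circ(y\circ t).
\]
The element $0$ is an identity and all left translations are bijective, so $\circ$ is a group operation. As $y\mapsto x\circ y-x$ is additive, $\tilde A$ is a brace. It is the direct sum of the left ideals $B\times0$ and $0\times C$, which $\Phi$ maps isomorphically onto $B$ and $C$. Since its homomorphic image $A$ is not right nilpotent, neither is $\tilde A$.
\end{proof}

\section{Irretractable squarefree cycle sets with trivial orbits}\label{sec:cycle}

We now translate the construction into cycle sets. The examples below are close relatives of the irretractable squarefree solutions of Vendramin \cite{Ven} and of Bachiller, Ced\'o, Jespers and Okni\'nski \cite{BCJOfamily}. The difference is that an orbit which acts on itself is replaced by two trivial orbits which act on each other.

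\begin{thm}\label{thm:cycle}
~
\begin{enumerate}[label=\textup{\alph*)}]
\item There is an irretractable squarefree cycle set of size $12$ with a trivial orbit whose complement has multipermutation level $4$.
\item There is an irretractable squarefree cycle set of size $16$ all of whose orbits are trivial cycle sets.
\end{enumerate}
\end{thm}

\begin{proof}
Let $p=q=2$ and $R=\Z_2=\gen{z}$. Let $z$ interchange the vectors of a basis $u_0,u_1$ of $U$, and let $f_0,f_1$ be the dual basis. All indices below range over $\F_2$.

a) Let $W$ have a basis $w_0,w_1$ whose vectors are interchanged by $\rho$, and let $Q(t_0w_0+t_1w_1)=t_0t_1$. Then $Q(w_i)=0$ and $\beta(w_i,w_j)=i+j$. Let $X\subseteq A$ consist of the twelve elements
\[
a_{i,m}=u_i+me,\qquad b_{i,m}=f_i+me,\qquad c_{i,m}=w_i+mz.
\]
This set generates $A^+$, and it is $\lambda$-invariant by \eqref{eq:lambda}. By Proposition~\ref{pro:socle} and Lemma~\ref{lem:irretractable}, $X$ is an irretractable cycle set. From \eqref{eq:lambda} we read off its multiplication table, in which $\delta_{ij}$ is the Kronecker symbol:
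\[
\begin{array}{c|ccc}
\cdot&a_{j,n}&b_{j,n}&c_{j,n}\\\hline
a_{i,m}&a_{j,n}&b_{j,n+\delta_{ij}}&c_{j+m,n}\\
b_{i,m}&a_{j,n+\delta_{ij}}&b_{j,n}&c_{j+m,n}\\
c_{i,m}&a_{j+m,n}&b_{j+m,n}&c_{j,n+i+j}
\end{array}
\]
So $X$ is squarefree, its orbits are the three families, and the orbit $\{a_{i,m}\}$ is trivial.

Let $Y$ be the complement of this orbit. The first retraction of $Y$ forgets the index $i$ of $b_{i,m}$ and makes no other identification, so it has $6$ elements. There, the $c_{i,m}$ fix the two classes of the $b$'s. So the second retraction forgets the index $m$ of $c_{i,m}$ and has $4$ elements. Of these, only the class of $b_{i,1}$ acts non-trivially. Hence the third retraction is a trivial cycle set of size $2$, and the fourth is a point.

b) Let $W$ be the hyperbolic double of a space $W_0$ with a basis $w_0,w_1$ whose vectors are interchanged by $\rho_0$. Let $\xi_0,\xi_1$ be the dual basis. Each of the four sets
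\[
\{u_i+me\},\qquad\{f_i+me\},\qquad\{w_i+mz\},\qquad\{\xi_i+mz\}
\]
has four elements and is $\lambda$-invariant by \eqref{eq:lambda}. Their union $X$ generates $A^+$, so it is an irretractable cycle set as before. Every orbit of $X$ lies in one of the four sets, and each of these lies in a trivial left ideal by Lemma~\ref{lem:four}. Thus all orbits are trivial cycle sets. In particular, $X$ is squarefree.
\end{proof}

\section{Some problems}

Two questions remain that we have not been able to answer.

\begin{problem}
Which finite braces are homomorphic images of subbraces of a finite brace $B+C$, where $B$ is a trivial and $C$ a right nilpotent left ideal?
\end{problem}

This class contains all finite right nilpotent braces and, by Theorem~\ref{thm:main}, infinitely many non-trivial simple braces. Our construction places $R$ inside $C$, so it cannot be applied directly to a brace $R$ that is not right nilpotent.

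\begin{problem}
What is the least size of a cycle set of infinite multipermutation level that has a trivial orbit whose complement has finite multipermutation level?
\end{problem}

By Theorem~\ref{thm:cycle}, it is at most $12$. We also do not know whether the simple brace of Example~\ref{exa:216} is the smallest of its kind.

\end{document}
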